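\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,a4}
\numberwithin{equation}{section}
\newtheorem{theorem}[subsection]{Theorem}
\newtheorem{lemma}[subsection]{Lemma}
\newtheorem{corollary}[subsection]{Corollary}
\newtheorem{proposition}[subsection]{Proposition}
\newtheorem{remark}[subsection]{Remark}
\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\e}{\mathbf e}
\newcommand{\cA}{\mathcal A}
\newcommand{\cB}{\mathcal B}
\newcommand{\cD}{\mathcal D}
\newcommand{\cM}{\mathcal M}

\title{Admissible quadruples and their $\Gamma$-evaluations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\section{Introduction}
Let
$$F(a,b,c\,|\,z)=\sum_{n\ge0}\frac{(a)_n(b)_n}{(c)_n\,n!}\,z^n$$
be the hypergeometric function of Gauss. We continue it to $\C\setminus[1,\infty)$, and for $z>1$ we take the limit from the upper half plane. At certain arguments its value is a quotient of $\Gamma$-values. The formula of Gauss at $z=1$ has three free parameters and that of Kummer at $z=-1$ has two. The formulas with one parameter look much less orderly. A typical one is Gosper's
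$$F(\tfrac12,t,\tfrac52-2t\,|\,\tfrac14)=\frac{4^t\sqrt\pi\ \Gamma(\frac52-2t)}{3\,\Gamma(\frac32-t)^2}.$$
Many such {\it $\Gamma$-evaluations} were proved by Gessel and Stanton \cite{GS}, and others were found by computer search, see for instance \cite{AZ}.

Ebisu \cite{Eb} showed that nearly all known examples have a common origin. Write $\beta=(a,b,c)$ and choose a non-zero shift vector $\gamma=(k,l,m)\in\Z^3$. Contiguity gives rational functions $R_\gamma,Q_\gamma$ with
$$F(\beta+\gamma\,|\,z)=R_\gamma(\beta,z)F(\beta\,|\,z)+Q_\gamma(\beta,z)F'(\beta\,|\,z).$$
The quadruple $(\beta,z)$, with $z\ne0,1$, is {\it admissible} for $\gamma$ if $Q_\gamma(\beta+t\gamma,z)$ vanishes identically in $t$. It is {\it non-resonant} if none of $a+kt$, $b+lt$, $c-a+(m-k)t$, $c-b+(m-l)t$ is a constant integer. All quadruples in this paper are non-resonant.

The main theorem of Beukers and Forsg\r{a}rd \cite{BF} says that every admissible quadruple gives a $\Gamma$-evaluation. If $R_\gamma(\beta+t\gamma,z)=R_0\prod_j(t+\alpha_j)/(t+\delta_j)$ and $m\ge0$, then
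\begin{equation}\label{BF}
F(\beta+t\gamma\,|\,z)=G(e^{2\pi it})\,R_0^t\prod_j\frac{\Gamma(t+\alpha_j)}{\Gamma(t+\delta_j)}
\end{equation}
for a Laurent polynomial $G$ whose pole orders are bounded explicitly. Three things remain undetermined. The first is $R_\gamma$, for which \cite{BF} asks for a simple procedure. The second is $G$. It has to be fitted to special values, and for this reason one identity in \cite{BF} is only conjectured. The third is the set of quadruples to which the theorem applies.

On the third point the following is known. Ebisu tabulated the solutions for the shifts with $|m|,|k-l|,|k+l-m|\le6$. Iwasaki \cite{Iw1,Iw2} studied real data with $0<k,l<m$ and $0<z<1$. He gave a table of examples and proved arithmetic restrictions, which leave finitely many solutions for each fixed shift. Recently Iwasaki and Kusakabe \cite{IK} treated the boundary case $l=0$ and found all solutions there with $z$ of degree at most two. These results do not bound the shift.

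We settle all three points. Theorem \ref{explicit} replaces (\ref{BF}) by a formula without unknowns. Theorem \ref{main}, our main result, determines all non-resonant admissible quadruples, for all shifts and all complex parameters. Up to the known symmetries {\it there are two classical families, Kummer's and a dihedral one, and exactly seventeen sporadic cases}. It follows that the lists of examples in \cite{Iw1} and \cite{IK} are complete, and that exactly $21$ rational arguments occur. Fifteen of the sporadic cases have a shift within the range of Ebisu's tables, and one more is in Iwasaki's table. The remaining one, which we have not seen before, gives
$$F(2t,3t+2,t\,|\,-1)=(2t+1)\frac{\Gamma(t)\,\Gamma(1+3t/2)}{\Gamma(3t+2)\,\Gamma(-t/2)}.$$

The method is to view Euler's integral as the Mellin transform of a function $\phi$. Admissibility then becomes a linear relation between at most four branches of $\phi$. Analytic continuation of so short a relation is very restrictive, and this bounds the shift.

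Several ingredients are taken from earlier work. The use of the Euler integrand and the observation that a Belyi map is involved come from \cite{BF}. The resulting condition on $z$ is already in \cite{Iw1}. The symmetries are due to Ebisu, and the idea of playing a solution against its dual is Iwasaki's \cite{Iw2}. His division relations are a precursor of our formula for $R_\gamma$. The passage from difference to differential equations is classical, see \cite{LS}, and so is the special role of the finite singularity of a hypergeometric equation, see \cite{BH}. Section \ref{interpolation} uses a form of the method of steepest descent.

We do not treat resonant quadruples. Evaluations that do not come from an admissible quadruple are considered only in Corollary \ref{iwasaki}. The last section contains examples, among them a proof of the identity conjectured in \cite{BF}.

\section{Special points}
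Consider first the example $\beta=(\frac12,0,0)$, $\gamma=(1,3,4)$, $z=-8$. The Euler integrand for $\beta+t\gamma$ is $g^t\omega$, where
$$g=\frac{x^3(1-x)}{1+8x},\qquad\omega=\frac{dx}{x(1-x)\sqrt{1+8x}}.$$
From $1-64g=(1+4x-8x^2)^2/(1+8x)$ we get $\omega=\frac13(1-64g)^{-1/2}dg/g$. So the substitution $y=g(x)$ produces a beta integral. We shall see that something similar happens for every admissible quadruple.

In general put
$$\omega=\frac{x^{b-1}(1-x)^{c-b-1}}{(1-zx)^a}\,dx,\qquad g=\frac{x^l(1-x)^{m-l}}{(1-zx)^k}.$$
Let $p_1,p_2,p_3,p_4$ be the points $0,1,1/z,\infty$. In a local coordinate $\xi$ at $p_i$, the function $g$ has order $n_i$ and $\omega$ is a unit times $\xi^{\mu_i}d\xi/\xi$, where
$$n=(l,\,m-l,\,-k,\,k-m),\qquad\mu=(b,\,c-b,\,1-a,\,1+a-c).$$
We have $\sum n_i=0$ and $\sum\mu_i=2$. Non-resonance means that $\mu_i\notin\Z$ whenever $n_i=0$. We write $s_i=\mu_i+n_it$ and $\e(x)=e^{2\pi ix}$.

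We recall from \cite[Section 4]{BF} that $g^t\omega$ and its $z$-derivative are a basis of the twisted differential forms modulo exact forms, and that the contiguity relation expresses $g^{t+1}\omega$ in this basis. Hence the quadruple is admissible if and only if
\begin{equation}\label{exact}
g^{t+1}\omega-\hat R(t)\,g^t\omega=d\big(Wg^t\omega/dx\big)
\end{equation}
for some $\hat R\in\C(t)$ and $W\in\C(t,x)$. In that case
$$R_\gamma(\beta+t\gamma,z)=\frac{(c+mt)_m}{(b+lt)_l\,(c-b+(m-l)t)_{m-l}}\,\hat R(t),$$
where $(x)_j=\Gamma(x+j)/\Gamma(x)$. Now put
$$y=g(x),\qquad\theta=y\frac{d}{dy},\qquad\phi=\frac{\omega}{dg/g}.$$

\begin{lemma}\label{ode}
The quadruple is admissible if and only if there are polynomials $A\ne0$ and $B$ such that $\cD=B(-\theta)-A(-\theta)\,y$ annihilates $\phi$. For any such pair, $\hat R=B/A$.
\end{lemma}

\begin{proof}
The space $\cM=\C(x)\phi$ is stable under $\theta$, and $d(g^tv)=g^t(t+\theta)v\,dg/g$ for $v\in\cM[t]$. The function $W$ in (\ref{exact}) has no poles in $x$ outside the $p_i$, so we can clear its denominator in $t$. Then (\ref{exact}) says that $A(t)y\phi-B(t)\phi$ lies in $(t+\theta)\cM[t]$. An element $\sum t^jv_j$ of $\cM[t]$ lies in this subspace exactly when $\sum(-\theta)^jv_j=0$.
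\end{proof}

We call $x$ a {\it special point} if $g(x)\ne0,\infty$ and $x$ is a critical point of $g$ or one of the $p_i$. Counting the zeros of $dg/g$ gives five types.
\begin{enumerate}
\item[(a)] All $n_i\ne0$, and there are two simple critical points.
\item[(b)] All $n_i\ne0$, and there is one double critical point.
\item[(c)] One $n_i$ is zero, and there is a simple critical point other than $p_i$.
\item[(d)] One $n_i$ is zero, and $p_i$ is a simple critical point.
\item[(e)] Two of the $n_i$ are zero, and there is no critical point.
\end{enumerate}
Away from the special points and from the zeros and poles of $g$, the function $\phi$ is holomorphic in $y$ and non-zero. At a special point $x$ of ramification index $\nu$, it is $(y-g(x))^{\mu/\nu-1}$ times a unit power series in $(y-g(x))^{1/\nu}$. Here $\mu=\mu_i$ if $x=p_i$, and $\mu=1$ otherwise. Sort the terms of these expansions by their exponent modulo $\Z$ and discard the integral exponents. In every type two series remain, which we call the {\it singular series}. In types (b) and (d) one of them may be zero.

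At a point $p_i$ with $n_i\ne0$ we have
$$\phi=\sum_{j\ge0}c_{ij}\,y^{(\mu_i+j)/n_i},\qquad c_{i0}\ne0.$$
Up to a non-zero factor, $c_{ij}$ is the residue of $g^t\omega$ at $p_i$ for the value of $t$ with $s_i=-j$. For example, $c_{1j}$ is a non-zero multiple of the coefficient of $x^j$ in $(1-x)^{s_2-1}(1-zx)^{s_3-1}$ at $s_1=-j$. We define two sets, without multiplicities, by
\begin{align*}
\cA&=\{(\mu_i+j)/|n_i|:\ n_i>0,\ 0\le j<|n_i|,\ c_{ij}\ne0\},\\
\cB&=\{(\mu_i+j)/|n_i|:\ n_i<0,\ 0\le j<|n_i|,\ c_{ij}\ne0\}.
\end{align*}

\begin{proposition}\label{criterion}
The quadruple is admissible if and only if $g$ takes the same value $y_0$ at all special points and the two singular series are linearly dependent. In that case $|\cA|=|\cB|$ and
\begin{equation}\label{R}
\hat R(t)=y_0\,\frac{\prod_{\alpha\in\cA}(t+\alpha)}{\prod_{\alpha\in\cB}(t+1-\alpha)}.
\end{equation}
\end{proposition}

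\begin{proof}
Suppose that $\cD\phi=0$. The leading coefficient of $\cD$ is a power of $y$ times a polynomial of degree at most one. Since $\phi$ is singular at every special point, this polynomial has a root $y_0\ne0$, and $y_0$ is the value of $g$ at all special points. At a simple root of the leading coefficient, at most one local exponent is not an integer. Both singular series are solutions, so they are dependent.

Conversely, assume the two conditions. Then there is a series
\begin{equation}\label{f}
f=(y/y_0-1)^\rho\,\big(1+O(y-y_0)\big),\qquad\rho\notin\Z,
\end{equation}
such that near $y_0$ every branch of $\phi$ is a multiple of $f$ plus a holomorphic function. At each special point $\phi$ has exact order $\rho$. The holomorphic part can be non-zero there only in types (a), (b), (c), and in these types $\rho$ is $-\frac12,-\frac23,-\frac12$ respectively.

Put $d=|\cA|$ and $B(t)=\prod_{\cA}(t+\alpha)$. Since $\theta^j(yf)$ has exact order $\rho-j$, there is a polynomial $A$ of degree at most $d$ such that $\cD f=O((y-y_0)^{\rho+1})$. Consider the rational function $\cD\phi/(y\phi)$ of $x$. It is regular at the zeros of $g$ by the choice of $B$. It vanishes at the special points by the choice of $A$. It is clearly regular at the poles of $g$ and at all other points. So it is zero. Thus $\cD\phi=0$, which also forces $A\ne0$, and the quadruple is admissible.

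For $\alpha\in\cB$, the term $y^{1-\alpha}$ occurs in $y\phi$ at some pole of $g$, and it does not occur in $\phi$ at that pole. Hence $A(\alpha-1)=0$, and so $|\cB|\le|\cA|$. The same argument for $1/g$ gives equality. The leading coefficient of $A$ is $1/y_0$, because $y_0$ is the finite non-zero singularity of $\cD$.
\end{proof}

The criterion is invariant under fractional linear changes of $x$. So we may permute the four points, which gives Kummer's 24 transformations. We may also replace $\gamma$ by $-\gamma$, and {\it translate} $\beta$ to $\beta+t_0\gamma$. Finally we may exchange $(a,k)$ with $(b,l)$. This sends $n$ to $-(n_3,n_4,n_1,n_2)$ and $\mu$ to $(1-\mu_3,1-\mu_4,1-\mu_1,1-\mu_2)$. Combined with the previous operations, it shows that the {\it dual}, which has the same $g$ and exponents $1-\mu_i$, is admissible too. Data related by these operations are called {\it equivalent}.

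A quadruple admissible for $\gamma$ is admissible for all multiples of $\gamma$. We call $\gamma$ {\it minimal} if it is not a proper multiple of another shift for which the quadruple is admissible.

\section{Interpolation}\label{interpolation}
Let $(\beta,z)$ be admissible, and let $y_0,f,\rho$ be as in Proposition \ref{criterion} and its proof. Euler's integral of $g^t\omega$ is continued analytically in the parameters by integrating over
$$C=\frac{S_0}{\e(s_1)-1}+[\delta,1-\delta]-\frac{S_1}{\e(s_2)-1}.$$
Here $S_0$ and $S_1$ are small positively oriented circles about $0$ and $1$, starting at $\delta$ and $1-\delta$. When $z>1$, the middle piece passes above $1/z$. Let $\Lambda$ be the inverse image under $g$ of the ray $\{sy_0:s>1\}$. Deform $C$ slightly so that it avoids $g^{-1}(y_0)$ and meets $\Lambda$ transversally, in finitely many interior points $P$ of the three pieces.

We attach three numbers to each $P$. Let $\varepsilon_P$ be the coefficient in $C$ of the piece containing $P$, multiplied by $1$ or $-1$ according as $\arg y$ increases or decreases at $P$. Continue $\phi$ and $\log y$ along $C$ to $P$, and from there along $\Lambda$ towards $y_0$. Then $\log y$ tends to a logarithm $L_P$ of $y_0$, and $\phi$ takes the form $\kappa_Pf+{}$holomorphic, where $\arg(y/y_0-1)=0$ in (\ref{f}). So $\kappa_P$ is the leading coefficient of $\phi$ if we arrive at a special point, and is zero otherwise.

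\begin{theorem}\label{explicit}
Let $(\beta,z)$ be admissible for $\gamma$, with $c\notin\Z_{\le0}$ if $m=0$. Then, as meromorphic functions of $t$,
$$F(\beta+t\gamma\,|\,z)=\frac{2\pi i}{\Gamma(-\rho)}\,\frac{\Gamma(c+mt)}{\Gamma(s_1)\Gamma(s_2)}\,\frac{\prod_{\alpha\in\cA}\Gamma(t+\alpha)}{\prod_{\alpha\in\cB}\Gamma(t+1-\alpha)}\,\sum_P\varepsilon_P\,\kappa_P\,e^{tL_P}.$$
Moreover,
\begin{equation}\label{fuchs}
\sum_{\alpha\in\cA}\alpha+\sum_{\alpha\in\cB}\alpha=|\cA|-1-\rho.
\end{equation}
\end{theorem}

\begin{remark}
The $L_P$ differ by multiples of $2\pi i$. So the last sum is $y_0^t$ times an explicit rational function of $e^{2\pi it}$. The multiplication and reflection formulas turn the right hand side into (\ref{BF}), now with $G$ known.
\end{remark}

\begin{proof}[Proof of Theorem \ref{explicit}]
Take $\operatorname{Re}t$ large. For $x$ on $C$ but not on $\Lambda$, put $\Phi(x)=\int_0^{g(x)}y^{t-1}\phi\,dy$. The integral is along the straight segment, and the integrand is continued from its germ at $x$. Then $d\Phi=g^t\omega$. The values of $\Phi$ at the ends of the three pieces of $C$ cancel, by the choice of their coefficients. So $\int_Cg^t\omega$ is a sum of contributions from the jumps of $\Phi$.

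At a crossing $P$ the segment moves from one side of $y_0$ to the other. The jump is therefore an integral over a loop from $0$ around $y_0$, to which the holomorphic part of $\phi$ does not contribute. We obtain
$$\int_Cg^t\omega=I(t)\sum_P\varepsilon_P\kappa_Pe^{tL_P},\qquad I(t)=\int_0^{(1+)}s^{t-1}f(y_0s)\,ds,$$
where $\arg(s-1)$ runs from $-\pi$ to $\pi$.

Since $\cD f=0$, integration by parts gives $y_0I(t+1)=\hat R(t)I(t)$. By (\ref{R}), the function
$$I(t)\prod_{\cB}\Gamma(t+1-\alpha)\Big/\prod_{\cA}\Gamma(t+\alpha)$$
has period one. Watson's lemma for loop integrals \cite[Chapter 4]{Ol} gives $I(t)\sim2\pi i\,t^{-\rho-1}/\Gamma(-\rho)$ as $t\to+\infty$. So our periodic function is asymptotic to $2\pi i/\Gamma(-\rho)$ times a power of $t$. The exponent of this power must vanish, which is (\ref{fuchs}), and the function is the constant $2\pi i/\Gamma(-\rho)$. Now apply Euler's formula and analytic continuation in $t$.
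\end{proof}

\section{Monodromy}
Suppose that $g$ takes the same value $y_0$ at all special points. Choose a base point close to $y_0$ on the segment from $0$ to $y_0$. The points above it are called {\it sheets}, and those close to a special point are {\it special sheets}. For a sheet $X$, let $V_X$ be the line spanned by the germs of $\phi$ at $X$, and put $V=\bigoplus V_X$. Adding the components gives a linear map $\Sigma$ from $V$ to the germs of functions of $y$.

The positive loops $\sigma_0$ about $0$ and $\sigma_1$ about $y_0$ act on the sheets and on $V$. The cycles of $\sigma_0$ correspond to the zeros of $g$, and the cycles of $\tau=\sigma_1\sigma_0$ to the poles. The cycle of $p_i$ has length $|n_i|$. In types (a) and (c), a pair of sheets exchanged by $\sigma_1$ is called a {\it chord}.

By transitivity, every cycle of $\sigma_0$ contains a special sheet. The special sheets cut these cycles into {\it gaps}, each running from one special sheet to the next. A cycle of $\tau$ is a union of gaps: the gap ending at $Y$ is followed by the gap starting at $\sigma_1Y$. It contains one special sheet for each of its gaps.

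Now let the quadruple be admissible, with $\gamma$ minimal. Then {\it the lengths of the gaps have no common factor}. Indeed, a common factor $N$ divides all $n_i$, so $g=h^N$. The value of $h$ on a sheet is unchanged by $\sigma_1$ and by $\sigma_0^N$. Hence $h$ takes one value at all special points, and Proposition \ref{criterion} applies to $\gamma/N$.

The space $J=(\sigma_1-1)V$ has a basis of two eigenvectors of $\sigma_1$, which $\Sigma$ maps to the singular series. So $J\cap\ker\Sigma$ is spanned by an eigenvector $w=\sum w_X$. In each type, its component $w_X$ is non-zero exactly when $X$ is special. Let $\ell(v)$ be the coefficient of $f$ in $\Sigma v$, and call $\epsilon_X=\ell(w_X)$ the {\it weight} of $X$. The weights of the special sheets are non-zero. From $\ell(w)=0$ and $\ell\sigma_1=\e(\rho)\ell$ we find the following, after scaling $w$.
\begin{itemize}
\item In type (a), $\sigma_1w=-w$, and the weights are $1,1$ on one chord and $-1,-1$ on the other.
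\item In type (b), $\sigma_1w=\zeta w$ with $\zeta=\e(-\frac13)$, and $\epsilon_{\sigma_1X}=\zeta\epsilon_X$.
\item In type (c), $\sigma_1w=-w$, and the weights are $1,1$ on the chord and $-2$ on the third special sheet. The exponent $\mu_i$ with $n_i=0$ equals $\frac12$.
\end{itemize}

If $X$ and $Y=\sigma_0^jX$ are both special, we speak of an {\it arc} $X\to Y$ of length $j\in\Z$. Its {\it ratio} $r$ is defined by $\sigma_0^jw_X=rw_Y$. Ratios multiply when arcs are joined, and the reversed arc has ratio $1/r$. Since $\Sigma\sigma_0^jw=0$, we get our basic equations
\begin{equation}\label{E}
E_j:=\ell(\sigma_0^jw)=\sum_{\text{arcs }X\to Y\text{ of length }j}\epsilon_Y\,r=0\qquad(j\in\Z).
\end{equation}
In types (a), (b), (c), let $\lambda$ be the eigenvalue of $w$. Going once around the cycle of $p_i$ gives
\begin{equation}\label{mult}
\e(\mu_i)=\prod r\quad(n_i>0),\qquad\e(-\mu_i)=\prod\lambda r\quad(n_i<0),
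\end{equation}
where the products run over the gaps of that cycle. Translation by $t_0$ multiplies the ratio of an arc of length $j$ by $\e(jt_0)$.

These equations see $\mu$ only modulo $\Z^4$. The next lemma gives exact values. Put $\alpha_i=\mu_i/|n_i|$. Call a zero or pole $p_i$ {\it visible} if its cycle contains only one special sheet, or if it consists of two gaps of length one with different ratios.

\begin{lemma}\label{visible}
If $p_i$ is visible, then there is a $j\ne i$ with $n_in_j>0$ and $\alpha_i\in\alpha_j+|n_j|^{-1}\Z_{\ge0}$. If this holds with the same $j$ for the dual, and if $q=n_j/n_i$ is an integer, then $q\mu_i-\mu_j\in\{0,1,\dots,q-1\}$.
\end{lemma}

\begin{proof}
Continue the relation $\Sigma w=0$ to $y=0$ or $y=\infty$. We claim that the part of $w$ on the cycle of $p_i$ contributes a non-zero term of exponent $\alpha_i$ in $y$ or $1/y$. For one special sheet this is clear. For two sheets $X,Y$, the coefficient of this term is an eigenfunctional of $\sigma_0$ or $\tau$, and it is non-zero on $w_X$. If it vanished on $w_X+w_Y$, the two ratios would be equal. So the term is present, and it must cancel against a term from another cycle.

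For the second statement, both $q\mu_i-\mu_j$ and $q(1-\mu_i)-(1-\mu_j)$ are non-negative integers, and their sum is $q-1$.
\end{proof}

We also need a converse to (\ref{E}).

\begin{lemma}\label{converse}
Let $g$ be of type {\rm(a)}, {\rm(b)} or {\rm(c)}, with the same value at all special points. Suppose that $\mu$ is real, that $\mu_i=\frac12$ if $n_i=0$, and that $\alpha_i-\alpha_j<1/|n_i|$ whenever $n_in_j>0$. If {\rm(\ref{E})} and {\rm(\ref{mult})} have a solution in non-zero ratios, then the quadruple is admissible.
\end{lemma}

\begin{proof}
The ratios and the eigenvalue $\lambda$ define an action of $\sigma_0,\sigma_1$ on a sum of lines indexed by the sheets, together with a vector $w$. The weights define a functional $\ell$. A local system of rank one on the sphere minus the $p_i$ is determined by its local monodromies. So by (\ref{mult}) we may identify this representation with $V$.

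We have $\ker\ell=\ker(\sigma_1-1)\oplus\C w$. By (\ref{E}), the span $V'$ of the vectors $\sigma_0^jw$ lies in $\ker\ell$. Hence $V'$ is stable under $\sigma_1$, and $V'\cap J=\C w$. Since $\mu$ is real, $V$ is unitary. Let $\Pi$ be the orthogonal projection onto $V'$. It commutes with the monodromy, so $\Pi J$ and $(1-\Pi)J$ are lines in $J$.

The quotients $\Sigma(\Pi v)/\Sigma(v)$, for $v\in V_X$, are the germs of a single-valued function $\chi$ of $x$. It is holomorphic outside the fibres of $0,y_0,\infty$, and we show that it is holomorphic everywhere. At a zero or pole $p_i$, its order in a local coordinate is at least $|n_i|(\min_j\alpha_j-\alpha_i)>-1$, the minimum being over the $j$ with $n_in_j>0$. Above $y_0$ all branches of $\phi$ are $O(|y-y_0|^\rho)$ with $\rho>-1$. The denominator has exact order $\rho$ at the special points and is a unit at the other points of this fibre. So $\chi$ has no poles, and it is constant.

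Thus $\Sigma(\Pi-\chi)=0$. As $\Sigma\ne0$, we have $\chi=0$ or $\chi=1$. So $\Sigma$ kills $\Pi J$ or $(1-\Pi)J$, and Proposition \ref{criterion} applies.
\end{proof}

\section{The list}

\begin{table}[t]
\footnotesize
\renewcommand\arraystretch{1.35}
\setlength\tabcolsep{4pt}
\begin{center}
\begin{tabular}{rlllll}
 & $\beta+t\gamma_0$ & $z$ & $n$ & $\mu$ & $y_0$\\ \hline
1 & $t+1,\,3t+2,\,2t+2$ & $e^{\pi i/3}$ & $3,-1,-1,-1$ & $2,0,0,0$ & $-3\sqrt3\,i$\\
2 & $2t+1,\,3t+\frac32,\,2t+\frac32$ & $\frac14$ & $3,-1,-2,0$ & $\frac32,0,0,\frac12$ & $-16$\\
3 & $2t+1,\,4t+\frac32,\,2t+\frac32$ & $3-2\sqrt2$ & $4,-2,-2,0$ & $\frac32,0,0,\frac12$ & $z^{-2}$\\
4 & $2t+1,\,5t+2,\,4t+2$ & $\frac{\sqrt5-1}2$ & $5,-1,-2,-2$ & $2,0,0,0$ & $-\frac{25\sqrt5}4z^{-5}$\\
5 & $t+\frac12,\,4t+\frac32,\,3t+\frac32$ & $-1$ & $4,-1,-1,-2$ & $\frac32,0,\frac12,0$ & $-4$\\
6 & $t+\frac13,\,2t,\,3t$ & $9$ & $2,1,-1,-2$ & $0,0,\frac23,\frac43$ & $-\frac1{27}$\\
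7 & $t+\frac12,\,3t,\,4t$ & $4$ & $3,1,-1,-3$ & $0,0,\frac12,\frac32$ & $-\frac1{16}$\\
8 & $2t-\frac12,\,3t-1,\,4t-1$ & $8+4\sqrt3$ & $3,1,-2,-2$ & $-1,0,\frac32,\frac32$ & $3\sqrt3\,z^{-3}$\\
9 & $t+\frac12,\,3t,\,4t$ & $-8$ & $3,1,-1,-3$ & $0,0,\frac12,\frac32$ & $\frac1{64}$\\
10 & $t+\frac14,\,3t,\,4t$ & $-8$ & $3,1,-1,-3$ & $0,0,\frac34,\frac54$ & $\frac1{64}$\\
11 & $t+\frac12,\,5t,\,6t$ & $-4$ & $5,1,-1,-5$ & $0,0,\frac12,\frac32$ & $\frac1{64}$\\
12 & $3t-\frac12,\,5t-1,\,6t-1$ & $4\sqrt5-8$ & $5,1,-3,-3$ & $-1,0,\frac32,\frac32$ & $\frac{400\sqrt5}{27}z^{-5}$\\
13 & $4t-\frac12,\,6t-1,\,8t-1$ & $12\sqrt2-16$ & $6,2,-4,-4$ & $-1,0,\frac32,\frac32$ & $54z^{-6}$\\
14 & $2t+\frac13,\,4t,\,6t$ & $-9-6\sqrt3$ & $4,2,-2,-4$ & $0,0,\frac23,\frac43$ & $-z^{-3}$\\
15 & $2t+\frac13,\,4t,\,6t$ & $-9+6\sqrt3$ & $4,2,-2,-4$ & $0,0,\frac23,\frac43$ & $-z^{-3}$\\
16 & $6t+2,\,4t,\,8t+3$ & $2$ & $4,4,-6,-2$ & $0,3,-1,0$ & $-\frac1{27}$\\
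17 & $3t+\frac32,\,3t,\,6t+4$ & $4$ & $3,3,-3,-3$ & $0,4,-\frac12,-\frac32$ & $\frac1{64}$
\end{tabular}
\end{center}
\caption{The sporadic admissible quadruples}\label{list}
\end{table}

\begin{theorem}\label{main}
A non-resonant quadruple $(\beta,z)$ is admissible for $\gamma$ if and only if, up to equivalence, one of the following holds.
\begin{enumerate}
\item[(K)] $z=2$, $c=2b$, $m=2l$, and $k$ is even.
\item[(D)] $\beta=(\frac12,0,1)$, $\gamma=(N,N,2N)$ and $z=1/\cos^2(\pi j/2N)$, for integers $0<j<N$.
\item[(S)] $\beta+t\gamma_0$ and $z$ form one of the seventeen rows of Table \ref{list}, and $\gamma$ is an integer multiple of $\gamma_0$.
\end{enumerate}
\end{theorem}

\begin{remark}
The rows are pairwise inequivalent. Among rows with the same $n$ up to order and sign, rows 9 and 10 are distinguished by the denominator of $\mu_3-\mu_2+2\mu_2$, which is unchanged by translation, and the others by $z$. Only rows 5 and 16 have an argument as in {\rm(K)}, and in them no two pairs $(n_i,\mu_i)$ agree. Only row 17 has $n$ as in {\rm(D)}, and there $\mu_2-\mu_1=4$.
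\end{remark}

Two lemmas deal with the situations in which the monodromy does not bound $n$. In both of them the quadruple is admissible of type (a), and $\gamma$ is minimal. We call $w$ {\it symmetric} if there is an involution of the sheets which commutes with $\sigma_0$ and $\sigma_1$, exchanges the two chords, preserves the ratios, and exchanges exactly two of the $p_i$.

\begin{lemma}\label{symmetric}
If $w$ is symmetric, then we are in case {\rm(K)} or in row 16. Conversely, these are admissible.
\end{lemma}

\begin{proof}
The involution is a deck transformation of $g$. Choose a coordinate $\xi$ in which it is $\xi\mapsto-\xi$ and in which the four points are $0,\infty,\pm1$. Denote their exponents by $\mu_0,\mu_\infty,\mu_\pm$. By (\ref{mult}), $M=\mu_--\mu_+$ is an integer, and we may assume $M\ge0$. If $M=0$ we are in case (K), so let $M\ge1$.

Put $U=\xi^2$. Up to a constant, $g$ is a power of $h=U^p(1-U)^q$ with $p,q$ coprime. Also up to a constant,
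$$\phi=U^{\mu_0/2}(1-U)^{\mu_+}\,\frac{(1+\xi)^M}{U-U_c},\qquad U_c=\frac p{p+q}.$$
The substitution $\xi\mapsto-\xi$ in the factor $(1+\xi)^M$ lifts the involution to $V$, and a lift is unique up to a scalar. As the ratios are preserved, $w$ is an eigenvector of this lift. So $\Sigma w=0$ says that
$$\psi=U^{\mu_0/2}(1-U)^{\mu_+}\,\frac{H(\xi)}{U-U_c}$$
is holomorphic in $y$ at $U_c$, where $H$ is the even or the odd part of $(1+\xi)^M$. The zeros of $H$ are simple and lie on the imaginary axis. Hence $U_c$ is the square of one of them, $U_c<0$, and $\psi(U_c)\ne0$.

The function $\Theta=\theta\psi/\psi$ is rational in $U$, and it takes equal values on the two sheets of $h$ that meet at $U_c$. The monodromy group of $h$ contains a full cycle, in which these two sheets are at a distance prime to $\deg h$. So $\Theta$ takes equal values on all sheets, that is, $\Theta\in\C(h)$. The poles of $\Theta$ are the zeros of $\psi$ other than $0,1,\infty$. They are negative, and they fill whole unramified fibres of $h$. On the negative axis $h$ has one critical point, so it takes each value at most twice there. Therefore either $\deg h=2$, or $\Theta$ is constant.

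If $\deg h=2$, then $U_c<0$ forces $h^{\pm1}=U/(1-U)^2$ and $U_c=-1$. From $H(i)=0$ we see that $M$ is even. So the exponents of $\psi$ at $\xi=0,\infty$ are $\mu_0,\mu_\infty$, or $\mu_0+1,\mu_\infty+1$. They are equal, because $\Theta(0)=\Theta(\infty)$. Thus $\mu_0=\mu_\infty$, and we are in case (K) with respect to $\xi\mapsto1/\xi$.

Otherwise $U_c\ne-1$, and $H$ has only one pair of non-zero roots. This forces $M=3$. After replacing $\xi$ by $1/\xi$ if necessary, we have $H=\xi(3+\xi^2)$, $U_c=-3$ and $(p,q)=\pm(-3,4)$. Since $\Theta$ is constant, a translation makes $\psi=1$. This is row 16, with $\xi=1-2x$.

Conversely, in row 16 the function $\phi$ is a multiple of $1+(1+3\xi^2)/(\xi(3+\xi^2))$. So its singular series at $\xi=\pm\sqrt{-3}$ are proportional. In case (K), the substitution $U=(1-2x)^2$ turns $g^t\omega$ into a beta integrand, and the recurrence for that integrand gives (\ref{exact}).
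\end{proof}

\begin{lemma}\label{dihedral}
Suppose that $n=(N,N,-N,-N)$ and that both cycles of $\sigma_0$ have gaps $u$ and $N-u$. Suppose also that $M=\mu_2-\mu_1$ and $M'=\mu_3-\mu_4$ are integers with odd sum. Then we are in case {\rm(K)}, case {\rm(D)} or row 17. Conversely, {\rm(D)} and row 17 are admissible.
\end{lemma}

\begin{proof}
By equivalence we may assume $M>|M'|$. We have $g=h^N$ with $h=x(1-x)/(1-zx)$. The critical values of $zh$ are the roots of $Y^2-(4/z-2)Y+1$. By minimality their quotient is a primitive $N$-th root of unity, and $N\ge2$. So $4/z-2=2\cos(\pi j/N)$ with $0<j<N$ and $j$ prime to $N$. If $M=1$, this is case (D).

Let $M\ge2$, and expand $\Sigma w=0$ at $y=0$. For $0\le\nu<M$, only the cycle of $p_1$ contributes to the term $y^{(\mu_1+\nu)/N}$. Its contribution is $c_{1\nu}$ times a non-zero multiple of $1+K\e(u\nu/N)$, with $K$ independent of $\nu$. Taking $\nu=0$ gives $K=-1$. As $u$ is prime to $N$, we get $c_{1\nu}=0$ for $0<\nu<M$ with $N\nmid\nu$. Here $c_{1\nu}$ is a non-zero multiple of the coefficient of $x^\nu$ in
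$$(1-x)^{M-\nu-1}(1-zx)^{\nu+(M'-M)/2}.$$
The equation $c_{11}=0$ reads $2(M-2)=z(M-M'-2)$. If $N=2$, then $z=2$ and $M'=0$, which is case (K).

Let $N\ge3$. The value $M=2$ would give $M'=0$, against the parity condition. So $M\ge3$ and $c_{12}=0$. Using $c_{11}=0$, this equation simplifies to $(M-4)(z-1)=0$. Hence $M=4$ and $4/z-2=-M'$, so $M'=\pm1$ and $N=3$. After exchanging the poles if necessary, this is row 17.

For the converse, let $x_1,x_2$ be the critical points of $h$ and $h_1,h_2$ its critical values. Using $1-h/h_i=(1-x/x_i)^2/(1-zx)$, one checks that $\phi$ is a multiple of $f_0(h/h_1)+f_0(h/h_2)$. Here
$$f_0(Y)=\frac1{\sqrt{1-Y}}\ \text{ in case (D)},\qquad f_0(Y)=\frac{1-Y/2-Y^2/8}{\sqrt{1-Y}}\ \text{ in row 17}.$$
So both singular series are multiples of $f_0((y/y_0)^{1/N})$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Let the quadruple be admissible, with $\gamma$ minimal. Replacing $\gamma$ by $-\gamma$ if necessary, we may assume that $g$ has only one zero, or that it has two zeros and two poles. We label the zeros first. Steps 1--5 determine the gaps and $\mu$. Step 6 determines $z$ and proves the converse.

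\smallskip
{\it Step 1: one zero, and at most three special sheets.}
When there is one zero, (\ref{E}) shows that every length $0<j<n_1$ which occurs among the arcs occurs at least twice. If it occurs exactly twice, for $X\to Y$ and $X'\to Y'$, then $E_j=E_{-j}=0$ gives
\begin{equation}\label{sign}
\epsilon_X\epsilon_Y=\epsilon_{X'}\epsilon_{Y'}.
\end{equation}

With two special sheets, the two gaps are therefore equal. In type (e) this means that the special points are $\pm1$ in a coordinate in which $g$ is an even power. Their exponents agree, since both equal $\rho+1$. In type (d) the two poles have equal order, and they have equal exponents by Lemma \ref{visible}. Both cases belong to (K).

With three special sheets, the shortest gap is repeated, and the third gap either has the same length or is the sum of the other two. So the gaps are $(1,1,1)$ or $(2,1,1)$.

In type (b), (\ref{sign}) excludes $(2,1,1)$. So there are three simple poles, all visible. By Lemma \ref{visible} their exponents are congruent modulo $\Z$, and the smallest occurs at least twice. By duality so does the largest. Hence all three are equal, which gives row 1. Here (\ref{E}) and (\ref{mult}) hold with all ratios equal to $\zeta^2$.

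In type (c), the gap between the ends of the chord forms a visible pole $p_2$. For gaps $(1,1,1)$, Lemma \ref{visible} gives $2\mu_2-\mu_3\in\{0,1\}$. These two cases are dual and give row 2, where all ratios can be taken to be $-1$. For gaps $(2,1,1)$, the chord spans the gap of length $2$ by (\ref{sign}). Then $\mu_2=\mu_3$, which gives row 3, with ratios $-1,1/\sqrt2,\sqrt2$.

\smallskip
{\it Step 2: one zero and four special sheets.}
There are three poles, so the chords span two opposite gaps. Each of these two gaps forms a pole, and the other two gaps together form the third pole. The shortest gap is repeated. If it occurs exactly twice, the two gaps are opposite by (\ref{sign}). So in any case the gaps are $(u,v,u,v')$ with $u\le v\le v'$. If $u<v<v'$, the length $v$ occurs only once, which is impossible. Let $r_1,\dots,r_4$ be the ratios of the four gaps.

If $u<v=v'$, then $E_u=E_v=0$ gives $r_1=r_3$ and $r_2=r_4$. So $w$ is symmetric, and Lemma \ref{symmetric} applies.

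If all gaps are $1$, let the chords span the first and third. The equations are
\begin{gather*}
r_1-r_2-r_3+r_4=0,\qquad r_1^{-1}+r_2^{-1}-r_3^{-1}-r_4^{-1}=0,\\
(r_4-r_2)(r_1+r_3)=0.
\end{gather*}
Either $w$ is symmetric, or $r_3=-r_1$, $r_2-r_4=2r_1$ and $r_2r_4=r_1^2$. In the second case $n=(4,-1,-1,-2)$ and $\mu_2-\mu_3\in\frac12+\Z$. By Lemma \ref{visible}, the numbers $2\mu_2-\mu_4$ and $2\mu_3-\mu_4$ are $0$ and $1$ in some order. This is row 5.

There remains $u=v<v'$. Translate so that $r_2=1$. In the following equations the terms in square brackets are present only if $v'=2u$.

Suppose that the chords span the first and third gaps. Then $E_{\pm u}=0$ gives $r_1-r_3=r_1r_3=1$, so $(r_1+r_3)^2=5$. The equations $E_{\pm2u}=0$ read $r_1+r_3=[r_4]=[1/r_4]$, which is impossible.

Suppose that the chords span the second and fourth gaps. Then $E_{\pm u}=0$ gives $r_3-r_1=r_1r_3=1$, and $E_{\pm2u}=0$ reads $1+[r_4]=1+[1/r_4]=0$. So $r_4=-1$, the gaps are $(1,1,1,2)$, and $n=(5,-1,-2,-2)$. By (\ref{mult}), translation by $\frac12$ makes $\mu$ integral. All three poles are visible, since $r_1\ne r_3$, and the same holds for the dual. So the smallest of $\alpha_2,\alpha_3,\alpha_4$ occurs at least twice, and so does the largest of $\alpha_2-\frac12,\alpha_3,\alpha_4$. This forces $\alpha_3=\alpha_4\in\{\alpha_2,\alpha_2-\frac12\}$. The two cases are dual and give row 4.

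\smallskip
{\it Step 3: two zeros, one of them with a single special sheet.}
Let $p_2$ be that zero, and translate so that $\mu_2=0$. Write $E_j=E_j^{(1)}+E_j^{(2)}$ according to the two cycles. Put $\delta_j=1$ if $n_2\mid j$ and $\delta_j=0$ otherwise. Then $E^{(2)}_j$ is $\delta_j$ times the weight of the special sheet of $p_2$. Since $E^{(1)}_{n_1}$ is non-zero, we have $n_2\mid n_1$. It also follows that the ratios in the first cycle have product $1$.

In type (b), let $X,Y$ be the special sheets of the first cycle, with $\sigma_1Y=X$, $\epsilon_Y=1$ and $\epsilon_X=\zeta$. The gap $X\to Y$, of length $u$ and ratio $r$, forms a pole $p_3$, and $\e(-\mu_3)=\zeta r$. We need $E^{(1)}_j=-\zeta^2\delta_j$. The arcs between $X$ and $Y$ contribute $r$ at $j\equiv u$ and $\zeta/r$ at $j\equiv-u$ modulo $n_1$. Comparing supports gives
$$(n_1,n_2,u)=(2,1,1),\ (3,1,1),\ (3,1,2)\ \text{ or }\ (2,2,1).$$
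The last case turns into the third when $\gamma$ is replaced by $-\gamma$. For $n_1=2$ the equation is $r+\zeta/r=1+\zeta$, so $r\in\{1,\zeta\}$. For $n_1=3$ both equations say $r=-\zeta^2$.

In type (a), let the first cycle have gaps $u_1,u_2,u_3$ with ratios $r_1,r_2,r_3$. We let the first gap be spanned by the chord of weight $1$. It forms a pole $p_3$, and $\e(-\mu_3)=-r_1$. We need $E_j^{(1)}=\delta_j$. Modulo $n_1$, the arcs contribute
$$r_1,\ -r_2,\ r_3\ \text{ at }u_1,u_2,u_3,\qquad r_1^{-1},\ r_2^{-1},\ -r_3^{-1}\ \text{ at }-u_1,-u_2,-u_3.$$
If the class of $u_2$ received only one term, we would have $-r_2=1/r_2=1$. The same applies to $u_3$. So each of $u_2,u_3$ equals another gap or $n_1/2$.

(i) Let $u_2\ne u_3$. Reversing the cycle and inverting the ratios if necessary, we may assume that the gaps are $(u,u,2u)$. Then $r_1-r_2=\delta_u=1/r_1+1/r_2$. If $\delta_u=0$ this is absurd. If $\delta_u=1$, we get $r_2^2=r_2+1$, $r_1=r_2^2$ and $r_3=r_2^{-3}$. Then $E^{(1)}_{2u}=r_3-1/r_3=-4$, a contradiction.

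(ii) Let $u_2=u_3=u\ne u_1$. Then $r_3-r_2=\delta_u=1/r_2-1/r_3$.

If $\delta_u=1$, then $r_2r_3=r_1=1$, and $n_2=1$ by minimality. We cannot have $u_1=n_1/2$, since $r_1+1/r_1=2$. So the five classes $0,\pm u,\pm u_1$ are distinct and exhaust $\Z/n_1\Z$. Thus $(n_1,n_2,u_1)=(5,1,1)$ or $(5,1,3)$.

If $\delta_u=0$, then $r_2=r_3$. When $u_1\ne n_1/2$, we get $r_1=1$, and $0,\pm u_1$ are the multiples of $n_2$ modulo $n_1$. Since $n_2\nmid u$, this gives $(6,2,4)$. When $u_1=n_1/2$, we get $r_1+1/r_1=\delta_{u_1}$. This gives $(4,2,2)$ with $r_1=\e(\pm\frac16)$, or $(4,4,2)$.

(iii) Let all three gaps be equal. We get $(3,1,1)$ or $(3,3,1)$. In the first case the equations are $r_3-r_2=1-r_1$ and $1/r_1+r_1(r_3-r_2)=1$. Hence $r_1\in\{1,\pm i\}$.

The cases $(4,4,2)$ and $(3,3,1)$ turn into $(6,2,4)$ and $(5,1,3)$ when $\gamma$ is replaced by $-\gamma$. In each of the other cases, and for each value found for $r_1$, the remaining equations prescribe $r_3-r_2$ and $r_2r_3\ne0$. So they have a solution.

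\smallskip
{\it Step 4: two zeros, each with two special sheets.}
By transitivity each chord joins the two cycles. In cycle $i$, let the gap from weight $1$ to weight $-1$ have length $u_i$ and ratio $r_i$. Let the other gap have length $v_i$ and ratio $r_i'$. These gaps contribute $-r_i$ to $E^{(i)}_{u_i}$ and $r_i'$ to $E^{(i)}_{v_i}$. The poles have orders $u_1+v_2$ and $u_2+v_1$, and
$$\e(-\mu_3)=r_1r_2',\qquad\e(-\mu_4)=r_2r_1',\qquad E^{(i)}_{j+n_i}=r_ir_i'E^{(i)}_j.$$

If $E^{(1)}$ and $E^{(2)}$ vanish identically, then $u_i=v_i$ and $r_i=r_i'$, so $w$ is symmetric. Otherwise both have the same support $\{u_i,v_i\}+n_i\Z$. Comparing the two smallest positive elements, we find that either $\{u_1,v_1\}=\{u_2,v_2\}$, or after relabelling $(u_1,v_1,u_2,v_2)=(1,3,1,1)$.

In the first case we claim that one of the following holds:
\begin{align*}
&(u_1,r_1)=(v_2,r_2'),\quad(v_1,r_1')=(u_2,r_2);\\
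&(u_1,r_1)=(u_2,-r_2),\quad(v_1,r_1')=(v_2,-r_2').
\end{align*}
For $u_1\ne v_1$ this is just $E_{u_1}=E_{v_1}=0$. For $u_1=v_1$ it follows from $r_1-r_1'=r_2'-r_2$ and $r_1r_1'=r_2r_2'$. In the first alternative $w$ is symmetric. In the second, (\ref{mult}) shows that $\mu_1-\mu_2$, $\mu_3-\mu_4$ and $\mu_1+\mu_3-\frac12$ are integers. Together with $\sum\mu_i=2$ this gives the hypotheses of Lemma \ref{dihedral}.

In the second case $n=(4,2,-2,-4)$. Translate so that $\mu_2=0$. The equations become $r_2r_2'=r_1r_1'=1$ and $r_1=r_2'-r_2=-r_1'$. So $r_1^2=-1$, and $\e(-\mu_3)+\e(\mu_3)=r_1(r_2'-r_2)=-1$. Both values $\mu_3\equiv\pm\frac13$ occur. Since $r_2\ne r_2'$ and $r_1\ne r_2'$, the points $p_2$ and $p_3$ are visible.

\smallskip
{\it Step 5: the exponents.}
In all cases left over from Steps 3 and 4, the points $p_2$ and $p_3$ are visible, also for the dual. Moreover $n_1/n_2$ and $q=n_4/n_3$ are integers. By Lemma \ref{visible},
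$$\mu=(-j,\,0,\,\mu_3,\,q\mu_3-j'),\qquad0\le j<n_1/n_2,\quad0\le j'<q,$$
and $\sum\mu_i=2$ gives $(q+1)\mu_3=2+j+j'$. The values of $\mu_3$ modulo $\Z$ found above leave the following possibilities.
$$\renewcommand\arraystretch{1.2}
\begin{array}{clcll}
\text{type}&n&\mu_3\bmod\Z&(j,j')&\text{row}\\ \hline
\text{(b)}&2,1,-1,-2&\pm\frac13&(0,0),(1,1)&6\\
\text{(b)}&3,1,-1,-3&\frac12&(0,0),(2,2)&7\\
\text{(b)}&3,1,-2,-2&\frac12&(1,0)&8\\
\text{(a)}&3,1,-1,-3&\frac12&(0,0),(2,2)&9\\
\text{(a)}&3,1,-1,-3&\pm\frac14&(0,1),(1,0),(1,2),(2,1)&10\\
\text{(a)}&5,1,-1,-5&\frac12&(0,1),(1,0),(3,4),(4,3)&11\\
\text{(a)}&5,1,-3,-3&\frac12&(1,0),(3,0)&12\\
\text{(a)}&6,2,-4,-4&\frac12&(1,0)&13\\
\text{(a)}&4,2,-2,-4&\pm\frac13&(0,0),(1,1)&14,15
\end{array}$$
Duality sends $(j,j')$ to $(n_1/n_2-1-j,\,q-1-j')$. When $n_1=-n_4$, reversing the order of the four points and the sign of $\gamma$ exchanges $j$ and $j'$. Neither operation changes $z$. So the pairs in each line are equivalent.

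\smallskip
{\it Step 6: the argument, and the converse.}
The permutations $\sigma_0,\sigma_1$ determine the covering $g$. So they determine $z$, up to permuting points with equal $n_i$. The critical points of $g$ are the roots of
$$(m-k)zx^2+((k-l)z-m)x+l.$$
For the values of $z$ in rows 1--15, substitution shows that $g$ takes the tabulated value $y_0$ at these roots, and also at $\infty$ in rows 2 and 3. The root is double exactly in rows 1, 6, 7 and 8. So each of these rows gives a covering with the required type and orders $n$. The type and $n$ determine the gaps, with three exceptions.

In row 11 the gaps of the first cycle could be $(1,2,2)$, $(1,1,3)$ or $(1,3,1)$. The last two are exchanged by complex conjugation, so the real value $z=-4$ belongs to the first, as required. In row 13 there is a second covering, with gaps $(3,3)$ and $(1,1)$. It has an involution exchanging the poles, so it belongs to $z=2$. For $n=(4,2,-2,-4)$ there are exactly two coverings, namely those found in Steps 3 and 4. They belong to the two values of $z$ in rows 14 and 15.

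This proves that the list is complete. For each of rows 1--15 we have found a solution of (\ref{E}) and (\ref{mult}), and the inequalities of Lemma \ref{converse} can be read from Table \ref{list}. So these rows are admissible. The remaining cases are admissible by Lemmas \ref{symmetric} and \ref{dihedral}.
\end{proof}

We give two applications.

\begin{corollary}
The rational arguments of non-resonant admissible quadruples are the $21$ numbers in the orbits of $2,4,5,9$ under the group generated by $z\mapsto1-z$ and $z\mapsto1/z$.
\end{corollary}

\begin{proof}
In case (D), a rational $z$ requires $\cos(\pi j/N)\in\{0,\pm\frac12\}$, so $z\in\{2,\frac43,4\}$. The rest is read from Table \ref{list}.
\end{proof}

The next result assumes neither integrality nor admissibility.

\begin{corollary}\label{iwasaki}
Let $p,q,r,a,b,z$ be real, with $0<p<r$, $0\le q<r$ and $0<z<1$. Suppose that $F(pt+a,qt+b,rt\,|\,z)$ has infinitely many poles and is of the form $Cd^t\prod\Gamma(t+u_i)/\prod\Gamma(t+v_i)$. Then, up to equivalence and scaling of $t$, it is given by one of rows 9--14 if $q>0$, and by row 2 or 3 if $q=0$. In particular $z$ is one of
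$$\tfrac89,\quad\tfrac45,\quad4\sqrt5-8,\quad12\sqrt2-16,\quad\tfrac34(3-\sqrt3),\quad\tfrac34,\quad2\sqrt2-2.$$
\end{corollary}

\begin{proof}
Iwasaki proved that under these hypotheses $(2p,2q,2r)$ is integral and the quadruple is admissible for this shift, and that $b=\frac12$ if $q=0$. See \cite[Section 2]{Iw1}, and \cite[Theorems 1.1 and 3.2]{IK} for the case $q=0$. So the quadruple is non-resonant, and Theorem \ref{main} applies.

If $q>0$, then $p_1,p_2$ are the zeros of $g$ and $p_3,p_4$ are its poles. A permutation preserving this partition changes $z$ at most into $z/(z-1)$. So the condition $z>1$ is invariant. It holds in (K), in (D), and in rows 6--8 and 15--17. This leaves rows 9--14.

If $q=0$, the type is (c) or (d). Type (d) would require $z=r/p>1$, so we are in row 2 or 3. The two orderings of the poles give arguments $z$ and $z/(z-1)$, and only one of these lies in $(0,1)$.
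\end{proof}

Rows 9--14 are exactly the classes that occur in Iwasaki's examples, see Table 2 in the arXiv version of \cite{Iw1}. Rows 2 and 3 give the three primitive solutions of \cite[Theorem 2.7]{IK}. So these are the only ones, whatever the degree of $z$.

\section{Sample $\Gamma$-evaluations}
Table \ref{sets} lists the sets $\cA$ and $\cB$ for the sporadic cases. Each entry is a finite computation with the coefficients $c_{ij}$, which is shortened by (\ref{fuchs}). Together with Table \ref{list} and (\ref{R}), it gives $R_\gamma$ for every row. We have $\rho=-\frac23$ in rows 1, 6, 7, 8, and $\rho=-\frac12$ in all others.

\begin{table}[ht]
\footnotesize
\renewcommand\arraystretch{1.35}
\begin{center}
\begin{tabular}{rll|rll}
 & $\cA$ & $\cB$ & & $\cA$ & $\cB$\\ \hline
1 & $\frac23$ & $0$ & 10 & $0,\frac13$ & $\frac5{12},\frac34$\\
2 & $\frac12$ & $0$ & 11 & $0,\frac25,\frac35$ & $\frac3{10},\frac12,\frac7{10}$\\
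3, 5 & $\frac38,\frac58$ & $0,\frac12$ & 12 & $-\frac15,0,\frac15$ & $\frac12,\frac56,\frac76$\\
4 & $\frac25,\frac35$ & $0,\frac12$ & 13 & $-\frac16,0,\frac16,\frac12$ & $\frac38,\frac58,\frac78,\frac98$\\
6 & $0$ & $\frac23$ & 14, 15 & $0,\frac14,\frac12$ & $\frac13,\frac7{12},\frac56$\\
7 & $0,\frac13$ & $\frac12,\frac56$ & 16 & $0,\frac34,1,\frac54$ & $-\frac16,0,\frac16,\frac12$\\
8 & $-\frac13,0$ & $\frac34,\frac54$ & 17 & $0,\frac43,\frac53$ & $-\frac12,-\frac16,\frac16$\\
9 & $0$ & $\frac12$ & & &
\end{tabular}
\end{center}
\caption{The sets $\cA$ and $\cB$}\label{sets}
\end{table}

\subsection*{The shift $\gamma=(3,1,0)$}
The following identity was found experimentally and conjectured in \cite[Section 6]{BF}:
$$F(3t,t+\tfrac12,\tfrac32\,|\,9)=-\frac{1-e^{2\pi it}+e^{4\pi it}}{6\sqrt3\cdot64^t}\,\frac{\Gamma(t-\frac16)\Gamma(t+\frac16)}{\Gamma(t+\frac13)\Gamma(t+\frac23)}.$$
We prove it with Theorem \ref{explicit}. The quadruple is equivalent to row 9. We have $g=x/((1-x)(1-9x)^3)$, $y_0=-\frac1{64}$ and $\mu=(\frac12,1,1,-\frac12)$. Here $\{-\frac16,\frac12\}\subset\cA\subset\{-\frac16,\frac16,\frac12\}$ and $\{\frac13,1\}\subset\cB\subset\{\frac13,\frac23,1\}$. By (\ref{fuchs}), both sets have three elements.

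The interval $(\frac19,1)$, apart from one critical point, lies in $\Lambda$. Let the middle piece of $C$ follow the real axis, turn above $\frac19$ on a small semicircle, and continue just above the axis. It crosses $\Lambda$ once, on the semicircle, where $\arg y=\pi$. The circle $S_0$ does not meet $\Lambda$, and $S_1$ crosses it once, where $\arg y=3\pi$. So the sum in Theorem \ref{explicit} is
$$64^{-t}\Big(K_1e^{\pi it}+K_2\,\frac{e^{3\pi it}}{e^{-2\pi it}-1}\Big)$$
with constants $K_1,K_2$. It is multiplied by $1/(\Gamma(t)\Gamma(1-t))=\sin(\pi t)/\pi$. Hence the left hand side of the identity is $64^{-t}$ times the displayed $\Gamma$-quotient times a polynomial of degree at most two in $e^{2\pi it}$. The left hand side is entire, so this polynomial vanishes at $\e(\pm\frac16)$. The value at $t=0$ gives the constant.

\subsection*{The shift $\gamma=(4,6,2)$}
Row 16 is equivalent to the quadruple in the formula
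$$F(2t,3t+2,t\,|\,-1)=(2t+1)\frac{\Gamma(t)\,\Gamma(1+3t/2)}{\Gamma(3t+2)\,\Gamma(-t/2)}$$
from the introduction. Series contiguous to Kummer's are in general sums of two $\Gamma$-terms, see Vidunas \cite{Vi}. Here one of the two disappears. The Euler integrand is $x^{3t+1}(1-x^2)^{-2t-3}(1+x)^3$. The odd part of $(1+x)^3$ contributes a multiple of the derivative of $x^{3t+3}(1-x^2)^{-2t-2}$, whose integral over $C$ is zero. The even part $1+3x^2$ gives two beta integrals, with sum
$$-\frac{4t+2}{t+2}\,\frac{\Gamma(1+3t/2)\,\Gamma(-2t-2)}{\Gamma(-1-t/2)}.$$
Multiplication by $\Gamma(t)/(\Gamma(3t+2)\Gamma(-2t-2))$ gives the formula.

\end{document}
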